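\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\QT}{\mathcal{Q}_T}
\newcommand{\QC}{\mathcal{Q}_C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Quivers of cluster tilted algebras by counting extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cluster of type $A$, $D$ or $E$ determines two quivers: its cluster diagram,
and the quiver of the corresponding cluster tilted algebra. Caldero, Chapoton
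and Schiffler showed that they coincide. We give a short proof, based on one
linear identity between dimensions of extension spaces. Applied within a
tilting object, the identity excludes $2$-cycles. Applied to two adjacent
tilting objects, it computes one dimension in two ways, and the equality of
the two answers is the mutation rule of Fomin and Zelevinsky.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

Fomin and Zelevinsky \cite{FZ1} defined cluster algebras by a recursive
procedure, called mutation, which acts on a cluster together with a matrix. In
simply laced finite type \cite{FZ2}, the matrix of a cluster $C$ is recorded
by a quiver $\QC$, the cluster diagram. Buan, Marsh, Reineke, Reiten and
Todorov \cite{BMRRT} matched the clusters with the tilting objects $T$ of the
cluster category $\C$. This attaches to $C$ a second quiver, the quiver $\QT$
of the cluster tilted algebra $\End_\C(T)^{\mathrm{op}}$. The main theorem of
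Caldero, Chapoton and Schiffler \cite[Theorem 3.1]{CCS} states that $\QT=\QC$.
We give a new proof of it (Theorem \ref{main}). The further results of
\cite{CCS} on relations are not treated here.

The original proof computes dimension vectors in exchange triangles and
compares them, case by case, with the root theoretic description of $\QC$ in
\cite{FZ2}. Buan, Marsh and Reiten \cite{BMR} showed instead that $\QT$ obeys
the mutation rule, for all acyclic quivers, by localizing derived categories
and reducing to rank three. Other proofs of that rule go through Grothendieck
groups and bilinear forms; see \cite{Hu,P2,GP}. The shortest proof we know of
is that of Buan, Iyama, Reiten and Scott \cite[Theorem I.1.6]{BIRS}, extended
in \cite{BMV}. It applies the octahedral axiom twice to construct non-minimal
exchange triangles for the mutated object, checks that their maps are
approximations, and then compares multiplicities. The absence of loops and
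$2$-cycles is a hypothesis there and needs a separate proof.

Like \cite{BMR}, we argue by induction along mutations. However, we never
construct the new exchange triangles from the old ones. We take the exchange
partner $U$ of a summand before the mutation and the exchange partner $V$ of
another summand after it, and we compute $\dim\Ext^1_\C(U,V)$. Each exchange
pair has two triangles, so there are two answers, and equating them gives the
mutation rule (Proposition \ref{mutation}). The only tool is a four-term
identity (Lemma \ref{four}), read off from long exact sequences. The same
identity excludes $2$-cycles. The argument needs no octahedra, no Grothendieck
groups and no root theoretic formula for $\QC$. Of the Calabi--Yau property it
uses only the symmetry of $\dim\Ext^1_\C$.

We have not found this double count in the literature. The preparatory
material is known, and we prove it so that the argument is complete.
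Lemma \ref{bound} uses the method of rotating and deleting a vertex from
\cite{FZ3}, which also appears in \cite[Section 3]{CCS}.
Lemma \ref{triangles} combines results of \cite[Sections 6 and 7]{BMRRT} with
\cite[Lemma 1.2]{CCS}. Lemma \ref{partners} can also be derived from Palu's
duality for maps factoring through a tilting object \cite{P1}.

Section \ref{cta} describes the arrows of $\QT$ by triangles, and Section
\ref{ca} states the correspondence between clusters and tilting objects. The
theorem is proved in Section \ref{quivers}. In Section \ref{appl} we deduce
the exchange relations and carry the count over to $2$-Calabi--Yau categories.

\section{Cluster tilted algebras}\label{cta}

Let $K$ be an algebraically closed field and $Q$ a quiver with $n$ vertices
whose connected components are Dynkin of type $A$, $D$ or $E$. We view
$KQ$-modules as representations of $Q$ and write $P_l$ for the indecomposable
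projective at $l$. The cluster category
$\C=D^b(\operatorname{mod}KQ)/\tau^{-1}[1]$ is triangulated \cite{K},
Hom-finite and Krull--Schmidt. Its indecomposable objects are the
indecomposable modules and the objects $P_l[1]$ \cite[Section 1]{BMRRT}. Since
$\tau\cong[1]$ on $\C$ and all indecomposable modules are preprojective, every
indecomposable object is a shift of some $P_l$.

Morphisms and extensions are taken in $\C$ unless otherwise indicated. Put
\[ e(X,Y)=\dim\Ext^1(X,Y). \]
By \cite[Proposition 1.7]{BMRRT}, we have
\begin{equation}\label{sym}
e(X,Y)=e(Y,X)
\end{equation}
for all objects $X,Y$. For modules $M,N$, the same proposition gives
$\Hom(P_l,M)=\Hom_{KQ}(P_l,M)$ and
\begin{equation}\label{values}
\begin{gathered}
e(M,N)=\dim\Ext^1_{KQ}(M,N)+\dim\Ext^1_{KQ}(N,M),\\
e(P_l[1],M)=\dim M_l,\qquad e(P_l[1],P_h[1])=0.
\end{gathered}
\end{equation}
An object $R$ is \emph{rigid} if $e(R,R)=0$.

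\begin{lemma}\label{bound}
Let $R$ be a basic rigid object with at least $n-2$ indecomposable summands.
If $U,V$ are indecomposable and $e(R,U)=e(R,V)=0$, then $e(U,V)\le1$.
\end{lemma}

\begin{proof}
We use induction on $n$, and we are free to shift $R,U,V$ simultaneously. If
$n\le2$, shift so that $U=P_l[1]$. The claim follows from (\ref{values}),
because indecomposable modules then have dimension at most $1$ at each vertex.

Let $n>2$. We may assume that neither $U$ nor $V$ is a summand of $R$, since
otherwise $e(U,V)=0$. Shift so that $R=P_l[1]\oplus R'$. By (\ref{values}),
each indecomposable summand of $R'\oplus U\oplus V$ is a module vanishing at
$l$ or an object $P_h[1]$ with $h\ne l$. Regard these as objects for the
quiver $Q\setminus\{l\}$, replacing $P_h$ by the projective of that quiver at
$h$. Modules vanishing at $l$ are closed under extensions, so by
(\ref{values}) the values of $e$ do not change. The induction hypothesis now
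applies to $R',U,V$.
\end{proof}

A \emph{tilting object} is a basic rigid object $T$ which is maximal, in the
sense that $X\in\add T$ whenever $T\oplus X$ is rigid. It has $n$
indecomposable summands $T_1,\dots,T_n$. For each $k$ there is a unique
indecomposable $T_k^*\not\cong T_k$ such that
\[ \mu_kT=T_k^*\oplus\bigoplus_{h\ne k}T_h \]
is a tilting object \cite[Theorems 3.3 and 5.1]{BMRRT}. We call $T_k^*$ the
\emph{partner} of $T_k$ in $T$. Maximality gives $e(T_k,T_k^*)\neq0$, so
Lemma \ref{bound} with $R=\bigoplus_{h\ne k}T_h$ yields
\begin{equation}\label{delta}
e(T_h,T_k^*)=\delta_{hk}.
\end{equation}

Let $a_{ij}$ be the number of arrows $i\to j$ in the quiver $\QT$ of
$\End(T)^{\mathrm{op}}$. Thus
$a_{ij}=\dim\rad(T_j,T_i)/\rad^2(T_j,T_i)$, where the radical and its square
are taken in $\add T$. Whenever $T'=\mu_kT$, we write $T'_k=T_k^*$ and
$T'_h=T_h$ for $h\ne k$, and we write $a'_{ij}$ for the arrow numbers of $T'$.

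\begin{lemma}\label{triangles}
For each $k$ there are triangles
\[
T_k^*\to B_k\to T_k\to T_k^*[1],\qquad
T_k\to B'_k\to T_k^*\to T_k[1]
\]
with $B_k=\bigoplus_hT_h^{\,a_{kh}}$ and $B'_k=\bigoplus_hT_h^{\,a_{hk}}$.
Moreover $a_{kk}=0$, and for $T'=\mu_kT$ we have $a'_{hk}=a_{kh}$ and
$a'_{kh}=a_{hk}$.
\end{lemma}

\begin{proof}
Complete a generator of $\Ext^1(T_k,T_k^*)$ to a triangle
$T_k^*\to B\to T_k\to T_k^*[1]$. The connecting maps from $\End(T_k)$ and from
$\End(T_k^*)$ to $\Ext^1(T_k,T_k^*)$ are onto, so $e(T_k,B)=e(B,T_k^*)=0$. As
$B$ is an extension of $T_k$ by $T_k^*$, we also get $e(B,B)=0$ and
$e(T_h,B)=0$ for $h\ne k$. Hence $B\in\add T$ by maximality. Write
$B=\bigoplus_hT_h^{\,m_h}$. Then $m_k=e(B,T_k^*)=0$.

Consider the exact sequence of $\End(T)^{\mathrm{op}}$-modules
\[
\Hom(T,T_k^*)\to\Hom(T,B)\xrightarrow{\ p\ }\Hom(T,T_k)\to\Ext^1(T,T_k^*)\to0.
\]
The last module is one-dimensional, so the image of $p$ is the radical of the
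indecomposable projective $\Hom(T,T_k)$. The map $T_k^*\to B$ is radical,
because $T_k^*$ is not a summand of $B$. So the kernel of $p$ lies in the
radical of $\Hom(T,B)$. Thus $\Hom(T,B)$ is a projective cover of
$\rad\Hom(T,T_k)$, which means that $m_h=a_{kh}$ for all $h$. Dually, applying
$\Hom(-,T')$ to the same triangle gives $m_h=a'_{hk}$. Interchanging $T$ and
$T'$ gives the second triangle, with multiplicities $a'_{kh}=a_{hk}$.
\end{proof}

\section{Cluster algebras}\label{ca}

From now on let $Q$ be an alternating Dynkin quiver, as in \cite{CCS}, so that
each vertex is a sink or a source. A seed consists of a cluster
$C=\{x_1,\dots,x_n\}$ and a skew-symmetric integer matrix $(b_{ij})$. Its
diagram has $[b_{ij}]_+=\max(b_{ij},0)$ arrows $i\to j$. Mutation at $k$
replaces $x_k$ by the variable $x_k'$ defined by
\[ x_kx'_k=\prod_hx_h^{[b_{kh}]_+}+\prod_hx_h^{[b_{hk}]_+}, \]
and it replaces the matrix by
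\begin{equation}\label{FZ}
b'_{ij}=\begin{cases}
-b_{ij}&\text{if }k\in\{i,j\},\\
b_{ij}+[b_{ik}]_+[b_{kj}]_+-[b_{jk}]_+[b_{ki}]_+&\text{otherwise.}
\end{cases}
\end{equation}
The seeds of the cluster algebra are those obtained by repeated mutation from
an initial seed with cluster $C_0$ and diagram $Q$. Each of them is determined
by its cluster $C$ \cite[Theorem 1.12]{FZ2}, and we denote its diagram by
$\QC$. We omit coefficients, which affect neither the matrices nor the cluster
complex \cite[Theorem 1.13]{FZ2}.

The tilting object corresponding to a cluster is defined by the following
result \cite[Theorems 1.9 and 1.13]{FZ2}, \cite[Theorem 4.5]{BMRRT}.

\begin{proposition}\label{dictionary}
Send the $l$-th variable of $C_0$ to $P_l[1]$, and send every other cluster
variable to the indecomposable module whose dimension vector is its
denominator vector with respect to $C_0$. This is a bijection from the cluster
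variables to the indecomposable objects of $\C$, and it induces a bijection
from the clusters to the tilting objects.
\end{proposition}

\section{Quivers and mutation}\label{quivers}

\begin{theorem}\label{main}
For every cluster $C$ of a cluster algebra of type $A$, $D$ or $E$, with
corresponding tilting object $T$, the bijection of Proposition
\ref{dictionary} identifies $\QC$ with $\QT$.
\end{theorem}

The proof rests on the following identity.

\begin{lemma}\label{four}
Suppose that $e(X,Y)=e(X,V)=e(U,Y)=0$, and that there are triangles
\[ U\to B\to X\to U[1],\qquad V\to E\to Y\to V[1]. \]
Then
\[ e(U,V)=e(B,V)+e(U,E)-e(B,E). \]
The same identity holds if the triangles are instead $X\to B\to U\to X[1]$ and
$Y\to E\to V\to Y[1]$.
\end{lemma}

\begin{proof}
The first triangle gives $e(B,Y)=0$. Applying $\Hom(B,-)$ and $\Hom(U,-)$ to
the second triangle, we obtain a commutative diagram with exact rows, whose
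vertical maps are induced by $U\to B$:
\[
\begin{CD}
\Hom(B,Y)@>f>>\Ext^1(B,V)@>>>\Ext^1(B,E)@>>>0\\
@VVV@VVV@VVV\\
\Hom(U,Y)@>g>>\Ext^1(U,V)@>>>\Ext^1(U,E)@>>>0.
\end{CD}
\]
The left vertical map is surjective since $e(X,Y)=0$, and the middle one is
injective since $e(X,V)=0$. Hence $f$ and $g$ have the same rank, that is,
\[ e(B,V)-e(B,E)=e(U,V)-e(U,E). \]
For the last assertion, apply this argument in the opposite category, which
has the same function $e$ by (\ref{sym}).
\end{proof}

We first use the identity within one tilting object.

\begin{lemma}\label{partners}
If $i\ne j$, then $e(T_i^*,T_j^*)=a_{ij}+a_{ji}$.
\end{lemma}

\begin{proof}
By (\ref{delta}), Lemma \ref{four} applies to $T_i^*\to B_i\to T_i$ and
$T_j^*\to B_j\to T_j$. The three terms on the right are
$e(B_i,T_j^*)=a_{ij}$, $e(T_i^*,B_j)=a_{ji}$ and $e(B_i,B_j)=0$.
\end{proof}

Next we use it across a mutation.

\begin{proposition}\label{mutation}
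Let $T'=\mu_kT$. If $i,j,k$ are distinct, then
\[ a'_{ij}-a'_{ji}=a_{ij}-a_{ji}+a_{ik}a_{kj}-a_{jk}a_{ki}. \]
\end{proposition}

\begin{proof}
Let $U$ be the partner of $T_i$ in $T$, and let $V$ be the partner of $T_j$ in
$T'$. For $h\ne k$, the object $T_h=T'_h$ is a summand of both $T$ and $T'$,
so (\ref{delta}) gives
\[ e(U,T_h)=\delta_{hi},\qquad e(T_h,V)=\delta_{hj}. \]
The objects $T_k$ and $T'_k$ are partners of each other. Lemma \ref{partners},
applied to $T$ and to $T'$, therefore gives
\[
e(U,T'_k)=a_{ik}+a_{ki},\qquad e(T_k,V)=a'_{jk}+a'_{kj}=a_{jk}+a_{kj}.
\]
Finally, $e(T_h,T'_m)$ is $1$ if $h=m=k$ and is $0$ otherwise.

In particular, the hypotheses of Lemma \ref{four} hold for $X=T_i$ and
$Y=T_j$. Take first the triangles $U\to B\to T_i$ and $V\to E\to T_j$ of
Lemma \ref{triangles}. Here $B=\bigoplus_hT_h^{\,a_{ih}}$ and
$E=\bigoplus_h(T'_h)^{a'_{jh}}$, with $a'_{jk}=a_{kj}$. Hence
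\begin{align*}
e(U,V)&=\bigl(a_{ij}+a_{ik}(a_{jk}+a_{kj})\bigr)
       +\bigl(a'_{ji}+a_{kj}(a_{ik}+a_{ki})\bigr)-a_{ik}a_{kj}\\
      &=a_{ij}+a'_{ji}+a_{ik}a_{kj}+(a_{ik}a_{jk}+a_{ki}a_{kj}).
\end{align*}
Now take the two triangles in the other direction. Their middle terms are
$\bigoplus_hT_h^{\,a_{hi}}$ and $\bigoplus_h(T'_h)^{a'_{hj}}$, so the same
calculation holds with all arrows reversed:
\[ e(U,V)=a_{ji}+a'_{ij}+a_{jk}a_{ki}+(a_{ik}a_{jk}+a_{ki}a_{kj}). \]
Equating the two expressions proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T$ be any tilting object. By Lemma \ref{triangles}, $\QT$ has no loops.
For $i\ne j$, Lemma \ref{partners} and Lemma \ref{bound} with
$R=\bigoplus_{h\ne i,j}T_h$ give
\[ a_{ij}+a_{ji}=e(T_i^*,T_j^*)\le1. \]
So $\QT$ has no $2$-cycles, and $a_{ij}=[b_{ij}]_+$ for
$b_{ij}=a_{ij}-a_{ji}$. Lemma \ref{triangles} and Proposition \ref{mutation}
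are now exactly the two cases of (\ref{FZ}). Thus the quiver of $\mu_kT$ is
the mutation of $\QT$ at $k$.

The cluster $C_0$ corresponds to $\bigoplus_lP_l[1]$. Its endomorphism algebra
is that of the module $\bigoplus_lP_l$, so its quiver is $Q$, and the theorem
holds for $C_0$. Mutating a cluster $C$ at $k$ changes only its $k$-th
variable, so it changes the corresponding tilting object $T$ into $\mu_kT$.
Since every seed is reached from the initial one by mutations, the theorem
follows by induction.
\end{proof}

\section{Applications}\label{appl}

Let $x_M$ be the cluster variable corresponding to an indecomposable object
$M$, and extend the notation by $x_{M\oplus N}=x_Mx_N$. We recover
\cite[Theorem 4.3]{CCS}, which was conjectured in \cite{BMRRT}.

\begin{corollary}
The exchange relations are $x_{T_k}x_{T_k^*}=x_{B_k}+x_{B'_k}$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, the exponents $[b_{kh}]_+$ and $[b_{hk}]_+$ are
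$a_{kh}$ and $a_{hk}$. By Lemma \ref{triangles}, these are the multiplicities
of $T_h$ in $B_k$ and $B'_k$.
\end{proof}

The Dynkin hypothesis entered the proof of the mutation rule only through
Lemma \ref{bound}. The count therefore also proves the theorem of \cite{BIRS}
for cluster tilting objects in triangulated categories. Here an object $T$ is
\emph{cluster tilting} if $\add T=\{X\mid e(T,X)=0\}$.

\begin{corollary}
Consider a Hom-finite Krull--Schmidt $2$-Calabi--Yau triangulated category
over $K$ in which the quivers of the basic cluster tilting objects have no
loops. Then Lemma \ref{triangles} and Proposition \ref{mutation} hold for
these objects. If the quivers also have no $2$-cycles, then the quiver of
$\mu_kT$ is the mutation of $\QT$ at $k$.
\end{corollary}

\begin{proof}
Put $\overline T=\bigoplus_{h\ne k}T_h$. By \cite[Theorem 5.3]{IY}, $T_k$ has
a unique partner $T_k^*$, and there is a triangle
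$T_k^*\to B\to T_k\to T_k^*[1]$ in which $B\to T_k$ is a right
$\add\overline T$-approximation. So $\Ext^1(T_k,T_k^*)$ is the quotient of
$\End(T_k)$ by the maps factoring through $\add\overline T$. This quotient is
$K$, since there is no loop at $k$, and (\ref{delta}) follows. The proofs of
Lemmas \ref{triangles}, \ref{four} and \ref{partners} and of Proposition
\ref{mutation} use only (\ref{sym}), (\ref{delta}) and maximality, so they
apply unchanged.
\end{proof}

\begin{example}
In type $A_3$, let $\QT$ be $i\to k\to j$. The two counts in the proof of
Proposition \ref{mutation} read $e(U,V)=a'_{ji}+1$ and $e(U,V)=a'_{ij}$. Since
$a'_{ij}+a'_{ji}\le1$, mutation at $k$ creates exactly one arrow $i\to j$, and
the new quiver is the oriented triangle.
\end{example}

\begin{thebibliography}{BMRRT}

\bibitem[BIRS]{BIRS} A.~B. Buan, O. Iyama, I. Reiten, J. Scott, \emph{Cluster
structures for 2-Calabi--Yau categories and unipotent groups}, Compos. Math.
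145 (2009), 1035--1079. Numbering as in arXiv:math/0701557.

\bibitem[BMR]{BMR} A.~B. Buan, B.~R. Marsh, I. Reiten, \emph{Cluster mutation
via quiver representations}, Comment. Math. Helv. 83 (2008), 143--177.

\bibitem[BMRRT]{BMRRT} A.~B. Buan, B.~R. Marsh, M. Reineke, I. Reiten,
G. Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. 204
(2006), 572--618.

\bibitem[BMV]{BMV} A.~B. Buan, B.~R. Marsh, D.~F. Vatne, \emph{Cluster
structures from 2-Calabi--Yau categories with loops}, Math. Z. 265 (2010),
951--970.

\bibitem[CCS]{CCS} P. Caldero, F. Chapoton, R. Schiffler, \emph{Quivers with
relations and cluster tilted algebras}, Algebr. Represent. Theory 9 (2006),
359--376; arXiv:math/0411238.

\bibitem[FZ1]{FZ1} S. Fomin, A. Zelevinsky, \emph{Cluster algebras I:
Foundations}, J. Amer. Math. Soc. 15 (2002), 497--529.

\bibitem[FZ2]{FZ2} S. Fomin, A. Zelevinsky, \emph{Cluster algebras II: Finite
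type classification}, Invent. Math. 154 (2003), 63--121.

\bibitem[FZ3]{FZ3} S. Fomin, A. Zelevinsky, \emph{$Y$-systems and generalized
associahedra}, Ann. of Math. 158 (2003), 977--1018.

\bibitem[GP]{GP} J.~E. Grabowski, M. Pressland, \emph{Cluster structures via
representation theory: cluster ensembles, tropical duality, cluster characters
and quantisation}, arXiv:2411.11633.

\bibitem[Hu]{Hu} A. Hubery, \emph{Acyclic cluster algebras via Ringel--Hall
algebras}, preprint.

\bibitem[IY]{IY} O. Iyama, Y. Yoshino, \emph{Mutation in triangulated
categories and rigid Cohen--Macaulay modules}, Invent. Math. 172 (2008),
117--168.

\bibitem[K]{K} B. Keller, \emph{On triangulated orbit categories}, Doc. Math.
10 (2005), 551--581.

\bibitem[P1]{P1} Y. Palu, \emph{Cluster characters for 2-Calabi--Yau
triangulated categories}, Ann. Inst. Fourier 58 (2008), 2221--2248.

\bibitem[P2]{P2} Y. Palu, \emph{Grothendieck group and generalized mutation
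rule for 2-Calabi--Yau triangulated categories}, J. Pure Appl. Algebra 213
(2009), 1438--1449.

\end{thebibliography}

\end{document}
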